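\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{prop}[thm]{Proposition.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{defn}[thm]{Definition.}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Interpolation on Jets in Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of characteristic $p\geq 0$.

As in [1], an $r$-{\em jet} in $\PP^n$ is a divisor $rP$ on a line. The line is its {\em axis}, the point $P$ its {\em support} and $r$ its {\em length}. For a closed subscheme $Z\subset\PP^n$, let $h_Z(d)$ be the number of independent conditions that $Z$ imposes on forms of degree $d$. The space of these forms has dimension $N_n(d)=\binom{n+d}{n}$.

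Eastwood [4, 5] determined which general unions of jets impose independent conditions. (We rely on the account of his work given in [1].) Alexander and Hirschowitz [1], working in characteristic zero, found a short proof which allows the axes to be fixed, provided that every subset of them has maximal rank. They use a Wronskian to reduce the problem to the theorem of Hartshorne and Hirschowitz [6] on general unions of lines. This reduction is not available when $0<p\leq d$. The related lemma of Ciliberto and Miranda on curvilinear schemes [3] also fails in positive characteristic, as is pointed out in the introduction of [2].

Our main theorem removes the hypothesis on the characteristic for $n\geq3$. We know of no earlier result of this kind for jets of arbitrary lengths.

\begin{thm}
Let $n\geq 3$ and let $J\subset\PP^n$ be a general union of jets of lengths $r_1,\ldots,r_m$. Then, in any characteristic and for every $d\geq 0$,
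$$h_J(d)=\min\Big\{N_n(d),\ \sum_i\min(r_i,d+1)\Big\}.$$
\end{thm}

Thus no prime, however small, produces an exception. The theorem of [6] is the case $r_i=d+1$, and we do not assume it.

We use the Horace method [7]. From [6] we take the specialisation to a quadric surface and the degenerate conics with embedded points. Two further devices replace the Wronskian. The first is a packing of jets into both rulings of the quadric. The second is a first order argument, in the spirit of the differential Horace method, which shares one jet between the trace and the residual.

Our second theorem is much easier. It removes the hypothesis on the axes, and says exactly in which characteristics the resulting formula holds.

\begin{thm}
Let $L_1,\ldots,L_m$ be any lines in $\PP^n$, $n\geq2$, and let $J$ be the union of general $r_i$-jets on the $L_i$. Put $L_S=\bigcup_{i\in S}L_i$. If $p=0$ or $p>d$, then
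$$h_J(d)=\min_{S\subset\{1,\ldots,m\}}\Big(h_{L_S}(d)+\sum_{i\notin S}r_i\Big).$$
Whenever $0<p\leq d$, the formula fails for suitable lengths and suitable distinct coplanar lines.
\end{thm}

The first assertion contains the theorem of [1]. The second shows that the planar statement of [1], which allows any distinct lines, is false whenever $0<p\leq d$. We leave open the case of {\em general} lines in $\PP^2$ with $0<p\leq d$.

The following conventions are used throughout. We put $a=d+1$. A jet of length $a$ is {\em full}. It imposes the same conditions as its axis, and we pass freely from one to the other. A jet of length at least $a/2$ is {\em long}; the others are {\em short}. To {\em merge} two jets is to specialise one onto the axis and support of the other, so that their lengths add.

For a hypersurface $D$ of degree $\delta$, the {\em trace} $Z\cap D$ and the {\em residual} $Z'$, defined by the ideal $I_Z:I_D$, satisfy the Horace inequality
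$$h_Z(d)\geq h_{Z\cap D}(d)+h_{Z'}(d-\delta).$$
Our families are irreducible and $h_Z(d)$ is lower semicontinuous on them. We may therefore specialise, and we may examine the general trace and the general residual separately.

\section{The proofs}

For a square matrix $\xi$ of size $n+1$, put $\gamma_t=1+t\xi$. For a form $F$, define $F^\xi$ by $F\circ\gamma_t=F+tF^\xi+\cdots$.

\begin{prop}
Let $X,Y\subset\PP^n$ be closed subschemes. Suppose that $X\cup\gamma_tY$ lies on a hypersurface of degree $d$ for general $t$. Then there are forms $F\neq0$ and $F_1$ of degree $d$ such that
$$F|_{X\cup Y}=0,\qquad F_1|_X=0,\qquad (F_1+F^\xi)|_Y=0.$$
In particular $F^\xi$ vanishes on $X\cap Y$. If moreover $F=qG$ with $q|_Y=0$, then $q^\xi G$ vanishes on $X\cap Y$.
\end{prop}

\pf The linear equations $\Phi|_X=0$, $(\Phi\circ\gamma_t)|_Y=0$ have a non-zero solution over $k(t)$. Scale it so that $\Phi=F+tF_1+\cdots$ with $F\neq0$, and take the coefficients of $1$ and $t$. The last assertion follows from $(qG)^\xi=q^\xi G+qG^\xi$. \eop

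\subsection{Proof of theorem 1.1 for $\PP^3$}

Fix a smooth quadric $Q=\{q=0\}$. In affine coordinates $(x,y)$ on $Q=\PP^1\times\PP^1$, the sections of $\OO_Q(d)$ are the polynomials of degree less than $a$ in each variable.

The {\em block} with rows $\lambda_0\geq\cdots\geq\lambda_h>0$ at $(x_0,y_0)$ is the subscheme of $Q$ defined by $(y-y_0)^{h+1}$ and the products $(x-x_0)^{\lambda_j}(y-y_0)^j$. Thus $(r)$ is a {\em horizontal} jet, $(1,\ldots,1)$ is a {\em vertical} jet, and $(2,1)$ is a double point of $Q$. The block is the flat limit of horizontal $\lambda_j$-jets with supports $(x_0,y_j)$ as the $y_j$ tend to $y_0$ (compare [7]). Indeed, the ideal of these jets is
$$\bigoplus_{i\geq0}\ (x-x_0)^i\prod_{\lambda_j>i}(y-y_j)\ k[y].$$

A {\em placement} of a list of blocks assigns the successive rows of each block to consecutive {\em levels} among $1,\ldots,a$. We require that the rows at any one level have total length at most $a$.

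\begin{lem}
Blocks which admit a placement, put at general points of $Q$, impose independent conditions on $\OO_Q(d)$. This remains so after adding general points, as long as the total length is at most $a^2$.
\end{lem}

\pf Add points until every level has total length $a$. We must show that only the zero polynomial vanishes on the union.

Move the blocks starting at level $1$ to distinct points of the line $y=0$. Their trace on this line has length $a$, so the polynomial is divisible by $y$. The quotient vanishes on the other blocks, and on the moved blocks with their first rows removed. The latter are still supported on $y=0$, and they now start at level $2$. Repeating this $a$ times shows that the polynomial is divisible by $y^a$, hence is zero. \eop

We shall also use the following specialisation from [6], which we call {\em crossing}. Take two jets of length at least $2$, with supports on $Q$ and general axes. Give them the same support $P$, and add the condition that the surface be singular at $P$. The trace then contains the block $(2,1)$ at $P$, so its length has increased by one.

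If no surface of degree $d$ satisfies the conditions after crossing, then none did before. To see this, apply 2.1 with $Y$ one of the two jets and $X$ everything else. Choose $\xi$ moving $P$ along a line of $Q$ which is not in the plane of the two axes. The differential of $F$ at $P$ then vanishes in three independent directions.

The induction runs over the following unions. Put $N=N_3(d)=a(a+1)(a+2)/6$.

\begin{defn}
A {\em configuration of size} $a$ consists of a general jet $J_0$ on a line of $Q$, of length $z$ with $0\leq z<a$, and of general jets $J_1,\ldots,J_m$ with supports on $Q$, of lengths $r_i$ with $a/2\leq r_i\leq a$. Among $J_1,\ldots,J_m$, the non-full jets come first, by non-increasing length, and the full ones come last. The first $c$ of them are {\em marked}, which means that they are modified as follows:
\begin{itemize}
\item if $r_i<a$, then $J_i$ is replaced by a general jet of length $r_i-1$ whose axis is tangent to $Q$ at its support;
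\item if $r_i=a$, then $J_i$ is given the same support as its {\em partner} $J_{m+1-i}$.
\end{itemize}
We require $z+\sum r_i-c=N$, together with one of the conditions
\begin{itemize}
\item[{\bf (i)}] $c=0$;
\item[{\bf (ii)}] $z=0$ and $3c\leq a-5$;
\item[{\bf (iii)}] $z=0$, $3c=2a$, $a\geq6$, and $r_i=a$ for all $i$.
\end{itemize}
\end{defn}

These conditions imply $2c\leq m$. By symmetry, $J_0$ may be taken in either ruling. The configurations of type (iii) are the auxiliary curves of [6].

\begin{prop}
A configuration of size $a$ lies on no surface of degree $a-1$.
\end{prop}

\pf For $a\leq2$ this only says that a point is non-empty, and that general points and lines of total length $4$ span $\PP^3$. Let $a\geq3$ and assume the result in size $a-2$. Put
$$N'=N-a^2=\frac{a(a-1)(a-2)}6,\quad w_i=\min(r_i-1,a-2),\quad R_j=\sum_{i>j}w_i.$$
Since $r_i\geq a/2$, we have $w_i\geq(a-2)r_i/a\geq(a-2)/2$.

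To put a jet {\em inside} is to specialise it into a line of $Q$, keeping its support. Suppose that $J_0,\ldots,J_j$ are inside, where $c\leq j\leq m-c$, and regard the full jets left outside as lines. In degree $d-2$ the residual amounts to general jets with supports on $Q$ and lengths $w_i$, $i>j$. The trace consists of the inside jets and of general points, and has length $N-R_j$. In looking for placements we count a marked jet as having length $r_i$; this can only enlarge the blocks.

Let $s$ be the least index with $R_s\leq N'$, and put $e=N'-R_s$. Since $R_0\geq(a-2)(N+c-z)/a$ and $w_i\leq a-2$, we obtain
\begin{equation}
s\geq\frac{2a+1}3+\frac{c-z}a+\frac e{a-2}>\frac{2a-2}3+\frac e{a-2},\qquad 0\leq e<w_s.
\end{equation}
Also $m-s\geq R_s/(a-2)>a(a-1)/6-1$. Hence $c<s\leq m-c$ in types (i) and (ii). The same holds in type (iii), where $e=0$, $s=2a/3+1$ and $m-s=a(a-1)/6$.

Let $f$ be the number of full jets among $J_1,\ldots,J_s$. If $f>0$, all later jets are full, so $e$ is the remainder of $N'$ modulo $a-2$. Therefore, if $f>0$ and $e>0$, we have
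\begin{equation}
a=3e+2,\qquad m-s=\frac{3e(e+1)}2,\qquad z+\sum_{i\leq s}r_i=(2e+2)a+c.
\end{equation}
Since $z<a$ and $a/2\leq r_i\leq a$, it follows in this situation that
\begin{equation}
c\leq e-1,\qquad s\geq2e+2,\qquad f+s\leq4e+4.
\end{equation}

We distinguish three cases. In each we arrange a trace of length $a^2$ to which 2.2 applies, and a residual which is a configuration of size $a-2$.

\medskip\noindent{\bf Case 1: $f=0$ and $e\geq s$.}
By (1) we have $e/(a-2)>2/3$, and hence $s>2a/3$. Put $\rho=w_s-e$. Then $\rho\leq a-2-s$, so $3\rho\leq a-7$.

Put $J_0,\ldots,J_{s-1}$ inside, horizontally, one at each of the first $s$ levels. The residual lengths $w_i$, $i\geq s$, have sum $N'+\rho$. Order them as in a configuration of size $a-2$, and treat the first $\rho$ of the corresponding jets as follows. If $w_i<a-2$, make $J_i$ tangent to $Q$. If $w_i=a-2$, cross $J_i$ with its partner in the new order. The residual becomes a configuration of type (ii) with $\rho$ marks.

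Each of these operations adds one to the length of the trace, and does so within a block $(2,1)$. Since $s\leq e\leq a-3$, the last two levels are empty, and the $\rho$ blocks fit there.

\medskip\noindent{\bf Case 2: $e>0$ and $f\geq e+2$.}
Here (2) and (3) hold, so $s\leq a$. Suppose first that $e\geq2$. Put $J_0,\ldots,J_{s-1}$ inside, horizontally, at different levels. There remain $3e(e+1)/2+1\geq4e+c$ lines outside. Cross $2e$ disjoint pairs of them, avoiding the partners of marked lines. The residual is of type (iii), and the trace has length $a^2$.

We must place $2e$ blocks $(2,1)$. At least $e+1$ levels are occupied by full jets. So at most $2e+1$ levels have spare room, and the spare room totals $(e+1)a-c$. Arrange these levels consecutively, by non-decreasing spare room. At each of them in turn, except the last, start as many blocks $(2,1)$ as possible. The next level always has room for their second rows. The room left unused is at most $2e+a$, so the number of blocks placed is at least
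$$\frac{(e+1)a-c-2e-a}3=\frac{3e^2-c}3\geq\frac{3e^2-e+1}3>2e-1.$$

Now suppose that $e=1$. Then $a=5$, $c=0$, and there are at least six lines. The non-full jets have total length $0$ or $5$, so the configuration specialises to seven general lines. We show directly that these lie on no quartic.

Let $A$ be three horizontal lines of $Q$ and let $Y$ be a general fourth one. Let $B$ be three general lines and $Q'=\{q'=0\}$ the quadric containing them. Then $E=Q\cap Q'$ is a smooth curve of genus one. If the claim were false, 2.1 would apply to $X=A\cup B$ and $Y$ for every $\xi$.

The quartic $F$ contains four horizontal lines and six general points of $Q$. It therefore contains $Q$, and we may take $F=qq'$. Dividing $F_1|_Q$ by the equation of $A$ gives a section of $\OO_Q(4,1)$. This section vanishes on the divisor $(B\cap Q)+(Y\cap E)$ of $E$, which has degree $8$. Sections of $\OO_Q(4,1)$ restrict injectively to $E$, where the bundle has degree $10$. So our section lies in a two-dimensional space independent of $\xi$.

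Since $F_1=-q^\xi q'$ on $Y$, the form $q^\xi|_Y$ lies in a fixed space of dimension at most $2$. But the partial derivatives of $q$ span the linear forms, so $\xi\mapsto q^\xi|_Y$ maps onto $H^0(\OO_Y(2))$. This is a contradiction.

\medskip\noindent{\bf Case 3: either $e=0$, or $0<e<s$ and $f\leq e+1$.}
Put $J_0,\ldots,J_s$ inside. If $e=0$, the residual is of type (i), and it only remains to find a placement.

If $e>0$, we must pass $e$ conditions from the trace to the residual. By (1) and (3) we have $s-f>c$, so no full jet is marked. Let $V=J_{s-f}$, a shortest one among $J_1,\ldots,J_s$, and let $r_V$ be its length. It is unmarked, and $e\leq r_V-2$ by (1) or (2).

Specialise $V$ to a vertical jet $Y$ with support $P$. Choose $\xi$ with $\xi P=0$, sending a second point of the axis of $Y$ outside the tangent plane to $Q$ at $P$. Then $\gamma_tY$ still has support $P$, and the restriction of $q^\xi$ to the axis of $Y$ has a simple zero at $P$.

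Take $e$ other inside jets, horizontal and of lengths $\lambda_1\geq\cdots\geq\lambda_e$. Let them collide with the point $P$ to form the block $(\lambda_1,\ldots,\lambda_e,1)$. Let $X$ be the union of this block and of all the remaining jets except $V$. Then $X\cup\gamma_tY$ is a specialisation of our configuration, and $X\cap Y$ is a vertical $(e+1)$-jet.

The trace of $X\cup Y$ has length $a^2$. In it, $V$ and the $e$ jets are replaced by the single block
\begin{equation}
(\lambda_1,\ldots,\lambda_e,1,\ldots,1),\qquad\mbox{with $r_V$ rows.}
\end{equation}
If the trace has a placement, the form $F$ of 2.1 equals $qG$, with $G$ vanishing on the residual of $X$. By 2.1, $G$ also vanishes on the vertical $e$-jet at $P$. Thus $G$ vanishes on a configuration of size $a-2$ and type (i), with $z=e$. So $G=0$, a contradiction. Again it only remains to find a placement.

\smallskip
{\em Suppose that $s<a$, or that $s=a$ and $e>0$.} If $e=0$, take all inside jets horizontal, at different levels. If $e>0$, do the same with those other than $V$. Start the block (4) at level $1$, and use as many full jets as possible for its first $e$ rows. At most one full jet is left over. Put it at level $a$, which (4) does not reach. This is a placement.

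\smallskip
{\em Suppose that $s>a$, or that $s=a$ and $e=0$.} The type is then (i) or (ii). Take the $a$ longest inside jets horizontal, excluding $V$ if $e>0$. Put them at levels $1,\ldots,a$ in order of their lengths $\kappa_1\geq\cdots\geq\kappa_a$. Take the other inside jets vertical, each ending at level $a$.

If $e>0$, form (4) from $V$ and the horizontal jets at its first $e$ levels. Then $V$ adds to the load only at the last $r_V-e$ levels, and we count it as having this length. With this convention, let $\mu_1\geq\mu_2\geq\cdots$ be the vertical lengths. The total length to be placed is $a^2-\nu$, where
$$\nu=\sum_{i>s}(r_i-w_i)-c\geq0.$$

Assume that the first $v$ vertical jets fit and the next one does not. Put
$$\ell=\mu_{v+1},\qquad r=\max\big(\ell,\min(r_1,\ldots,r_s)\big),\qquad w=r-1.$$
Then $\kappa_{a+1-\ell}\geq a-v$, $\kappa_a\geq r$ and $0\leq v\leq a-r$. Also $r<a$, because $\nu\geq0$. So $(a-2)/2\leq w\leq a-2$ and $e<w$.

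Only $J_0$ and $V$ can count for less than $\min(r_1,\ldots,r_s)$. Hence $\mu_1,\ldots,\mu_v$ are all at least $r$, unless $\ell$ and one of them are the two numbers $z$ and $r-e$. In every case
$$\mu_1+\cdots+\mu_v\geq vr-\delta,\qquad 0\leq\delta\leq\min(e,r-\ell),$$
with $\delta=0$ if $z=0$. In particular $\delta$ and $c$ are not both positive, and $\delta+c\leq w-1$.

Adding up the lengths gives
$$a^2-\nu\geq(a+1-\ell)(a-v)+(\ell-1)r+vr-\delta+\ell,$$
that is,
$$\nu\leq v(a-r)+(\ell-1)(a-r-v)-\ell+\delta.$$
The right side is an affine function of $v$. Evaluating it at $v=a-r$ and at $v=0$, and using $0\leq\ell-1\leq w-\delta$, we get
$$\nu+1\leq\max\big\{(a-1-w)^2+\delta,\ w(a-2-w)\big\}.$$

On the other hand, $w_i\leq w(r_i-w_i)$ for $i>s$. For a non-full jet this holds because $r_i\leq r$, and for a full one because $a-2\leq2w$. Hence $\nu+c\geq(N'-e)/w>N'/w-1$. The two estimates together give
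\begin{equation}
N'<\max\big\{\varphi(w),\ w^2(a-2-w)+cw\big\},
\end{equation}
where $\varphi(w)=w(a-1-w)^2+w(w-1)$.

We show that (5) is impossible. Its second term is at most
$$(a-2)\Big(\frac4{27}(a-2)^2+c\Big)\leq(a-2)\,\frac{(a-2)^2+3a-4}6=N'.$$
At the two ends of the interval $[(a-2)/2,\,a-2]$, the values of $N'-\varphi$ are
$$\frac{(a-2)(a-4)(a-6)}{24}\qquad\mbox{and}\qquad\frac{(a-2)(a-3)(a-4)}6.$$
At the left end $\varphi'=-(a-2)(a-6)/4$. For $a\geq6$ the monic cubic $\varphi$ therefore takes its maximum on the interval at an end, and $\varphi(w)\leq N'$. For $a\leq5$ the possible pairs $(a,w)$ are $(3,1)$, $(4,1)$, $(4,2)$, $(5,2)$, $(5,3)$. They give $\varphi=1,4,4,10,9$ against $N'=1,4,4,10,10$. So all the vertical jets fit. \eop

\begin{cor}
Consider jets in $\PP^3$ of lengths at most $a$ and of total length at most $N_3(d)$. Suppose that they are general, subject to some of the long ones having their supports on $Q$. Then they impose independent conditions in degree $d$.
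\end{cor}

\pf Add points to reach total length $N_3(d)$, and merge short jets until at most one is left. Move that one into a line of $Q$, and move the supports of the others onto $Q$. The result is a configuration of type (i). \eop

In theorem 1.1 we may replace $r_i$ by $\min(r_i,a)$, and then shorten the jets if their total length exceeds $N_n(d)$. So the corollary proves the theorem for $n=3$.

\subsection{Proof of theorem 1.1 for $\PP^n$, $n\geq4$}

Fix a hyperplane $H=\{q=0\}$. Call a non-full jet {\em anchored} if its support is required to lie on $H$, and call all other jets {\em free}. For a full jet such a requirement would be no restriction. As above, the theorem follows from the next statement.

\begin{prop}
Let $n\geq4$. General jets of lengths at most $a$ and of total length at most $N_n(d)$, at most $d$ of which are anchored, impose independent conditions in degree $d$.
\end{prop}

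\pf We use induction on $n$, and then on $d$. The case $d\leq1$ is linear algebra, so let $d\geq2$. Adding points, we may assume that the total length is $N=N_n(d)$. Put
$$M=N_{n-1}(d),\qquad N'=N_n(d-1)=\frac{dM}n,\qquad B_n=\frac{(n-1)M}n,$$
so that $N=B_n+aM/n$. Both $M/n$ and $B_n$ increase with $n$, and we have
\begin{equation}
\frac Mn\geq d-1,\qquad B_n\geq2d(d-1)\geq d^2,\qquad B_n\geq2da\ \mbox{ if }n\geq5.
\end{equation}
Indeed, for the least value of $n$ these reduce respectively to $(d+1)(d+2)(d+3)\geq24(d-1)$, to $d(d-5)^2+2d+6\geq0$, and to $(d+2)(d+3)(d+4)\geq60d$.

\medskip\noindent{\bf Case 1: at least $d-1$ of the non-full jets are free.}
Move the anchored jets into $H$. A free $r$-jet outside $H$ contributes $\min(r,d)\geq dr/a$ to the length $R$ of the residual. So $R\geq d(N-d^2)/a\geq N'$ by (6).

Move further jets into $H$, full ones first, for as long as $R$ stays at least $N'$. At the end $\rho=R-N'\leq d-1$. At least $d-1$ non-full jets are still outside. For either no free non-full jet has been moved, or all outside jets are non-full, and there are at least $N'/d\geq d-1$ of them.

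Anchor $\rho$ of these jets. The residual now has length $N'$ and is covered by the induction on $d$. The trace is a general union of jets and points of $H$, of length $M$, and is covered by the theorem in $\PP^{n-1}$.

\medskip\noindent{\bf Case 2: at most $d-2$ of the non-full jets are free.}
The non-full jets have total length at most $d(2d-2)\leq B_n$, so at least $M/n$ jets are full. Write $N'=ud+e$ with $0\leq e<d$. Then $u=\lfloor M/n\rfloor\geq d-1$. We leave $u$ lines outside $H$ and move all the other jets into $H$. The latter have total length
$$T=N-ua=M-u+e=B_n+ea/d.$$
If $e=0$, the Horace inequality finishes the proof. Let $e>0$. We claim that
\begin{equation}
T\geq2ea\qquad\mbox{and}\qquad T\geq d^2+(e-\tfrac12)a.
\end{equation}
For $n\geq5$ this follows from (6). For $n=4$, the number $e/d$ is the fractional part of $(d+1)(d+2)(d+3)/24$. Hence $d$ is even and $e\leq3d/4$. It is enough to check (7) for $e=3d/4$, where it reads $(d-3)(d-4)\geq0$ and $(d^2-9d+24)a\geq8$.

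Before moving the free jets into $H$, merge the short ones until at most one is left. By (7), at least $e$ of the free jets to be moved are then long. Choose $e$ of these, $Y_1,\ldots,Y_e$, and let $Y\subset H$ be their union.

Merge the other jets of $H$ until any two of them have total length greater than $a$. By (7) again, at least $e$ of them are long. Let $X_1,\ldots,X_e$ be the shortest of these long jets, and give $X_i$ the same support $P_i$ as $Y_i$. The union $Z$ of all the jets in $H$ now has length $T-e=M-u$.

It suffices to show that $h_Z(d)=M-u$. Indeed, the $u$ lines meet $H$ in general points, so a form of degree $d$ vanishing on $Z$ and on these lines is then of the form $qG$. The $Y_i$ are free, so we may apply 2.1 to $Y$, with $X$ the union of everything else and with $q^\xi(P_i)\neq0$ for all $i$. It shows that $G$ vanishes on the $u$ lines and at the $e$ general points $P_i$ of $H$. By the induction on $d$, we get $G=0$.

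\smallskip
{\em Suppose that $n\geq5$.} Let $D$ be a hyperplane of $H$, and put $M'=N_{n-2}(d)$. Move the $Y_i$ into $D$, so that the $X_i$ have their supports on $D$. The trace of $Z$ on $D$ has length at most
$$ed+T/a\leq ed+M/a\leq M',$$
because $M'-M/a=dB_{n-1}/a\geq d(d-1)$.

Move jets other than the $X_i$ into $D$ until the residual has length at most $M-M'$. This does happen, since the $X_i$ contribute at most $ed\leq dM'/(n-1)=M-M'$. Each move lowers the residual length by at most $d\leq u+1$. As $Z$ has length $M-u$, the trace still has length at most $M'$.

The trace imposes independent conditions by the theorem in $\PP^{n-2}$. The residual has at most $d-1$ jets anchored on $D$, so it does too, by the proposition in $\PP^{n-1}$. Hence $h_Z(d)=M-u$.

\smallskip
{\em Suppose that $n=4$.} We argue in the same way with a smooth quadric $Q\subset H$. Make the $Y_i$ horizontal, and put the supports of all the long jets on $Q$. A jet of length $r$ outside $Q$ contributes at most $2r/a$ to the trace, and the $P_i$ already lie in $Y$. So the trace has length at most
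$$e(a-3)+2T/a\leq d^2-d/4+3\leq a^2.$$

Make jets other than the $X_i$ horizontal, longest first, until the residual has length at most $N_3(d-2)$. This does happen, since the $X_i$ contribute at most $e(a-2)$ and $e\leq d-1\leq a(a-1)/6$. As before, the trace still has length at most $a^2$. The residual imposes independent conditions by 2.5. So does the trace, by 2.2, provided that there are at most $a$ horizontal jets.

Assume then that $a$ jets are horizontal and that the residual is still too long. Then the trace has length less than $a^2-u$. These $a$ jets are long, since a short jet is moved last. As $a$ is odd, we get $u<a(a-1)/2$. Since $u=\lfloor a(a+1)(a+2)/24\rfloor$, this leaves only
$$(a,u,e,T)=(3,2,1,9)\qquad\mbox{or}\qquad(5,8,3,30).$$
The trace has length at most $6$, respectively $16$. So one of the two horizontal jets other than the $Y_i$ has length $(a+1)/2$. By our choices, no jet outside $Q$ is longer than this one. None is shorter, or the two would have been merged. The residual length exceeds $1$, respectively $10$, so there are at least $2$, respectively $6$, jets outside $Q$. This gives $T\geq10$, respectively $T\geq33$, a contradiction. \eop

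\subsection{Proof of theorem 1.2}

Let $p=0$ or $p>d$. We combine the Wronskian argument of [1] with a theorem on transversals.

The Wronskian of monic polynomials of distinct degrees $e_j\leq d$ has leading coefficient $\pm\prod_{i<j}(e_j-e_i)\neq0$. Hence, on any space of forms of degree $d$, a general $r$-jet of a line imposes as many conditions as $r$ general points of that line. Start with $r_i$ general points on each $L_i$, and replace these sets by general jets, one line at a time. The rank never drops. Since a jet is a limit of sets of points on its axis, $h_J(d)$ equals the rank of the initial set of points.

Rado's theorem [9], in its defect form [8], reads as follows. Let $A_1,\ldots,A_R$ be non-empty subsets of a finite-dimensional vector space. Then the greatest rank of a family $(v_j)$ with $v_j\in A_j$ is
$$\min_{I\subset\{1,\ldots,R\}}\Big(\dim\Big\langle\bigcup_{j\in I}A_j\Big\rangle+R-|I|\Big).$$
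Apply it to the sets of evaluation functionals at points of $L_i$, the $i$-th set being repeated $r_i$ times. The minimum is attained by taking all or none of the copies of each set. This gives the formula.

Now let $0<p\leq d$. Take $d-p+3$ distinct lines in a plane, the last three concurrent. Give the first $d-p$ of them the lengths $d+1,d,\ldots,p+2$, and give the last three the length $p$. Any $s$ of these lines impose $(d+1)+d+\cdots+(d+2-s)$ conditions. This is at least the sum of the corresponding lengths, so the formula predicts $h_J(d)=\sum r_i$.

A plane curve of degree $d$ through the first $d-p$ jets contains their axes. It therefore suffices to show that the last three jets impose dependent conditions on plane curves of degree $p$. Take affine coordinates centred at the common point, and direction vectors for the three lines with $v_1+v_2+v_3=0$. A polynomial $F$ of degree at most $p$ vanishes on the $i$-th jet exactly when $F(tv_i)$ is a constant multiple of $(t-t_i)^p=t^p-t_i^p$. So the conditions imposed by this jet include $dF_0(v_i)=0$. These three non-zero conditions have sum zero. \eop

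Note: by semicontinuity, theorem 1.1 also holds for divisors of any prescribed multiplicity types on general lines. Likewise, let $Z_1,\ldots,Z_m\subset\PP^n$, $n\geq3$, be any connected curvilinear schemes of lengths at most $d+1$. Scaling the normal coordinates degenerates each of them to a jet on its tangent line. So a union of general projective translates of the $Z_i$ has maximal rank in degree $d$, in any characteristic.

\bigskip
\noindent{\Large\bf Bibliography.}
\begin{enumerate}
\item Alexander J., Hirschowitz A.: {\em Interpolation on jets}, J. Algebra 192 (1997), 412--417; arXiv:alg-geom/9703028.
\item Ballico E.: {\em The Hilbert function of general unions of lines and double lines in the projective space}, arXiv:2109.05452.
\item Ciliberto C., Miranda R.: {\em Interpolation on curvilinear schemes}, J. Algebra 203 (1998), 677--678.
\item Eastwood A.: {\em Collision de biais et application \`a l'interpolation}, Manuscripta Math. 67 (1990), 227--249.
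\item Eastwood A.: {\em Interpolation \`a $N$ variables}, J. Algebra 139 (1991), 273--310.
\item Hartshorne R., Hirschowitz A.: {\em Droites en position g\'en\'erale dans l'espace projectif}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer (1982), 169--188.
\item Hirschowitz A.: {\em La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.
\item Perfect H.: {\em A generalization of Rado's theorem on independent transversals}, Proc. Cambridge Philos. Soc. 66 (1969), 513--515.
\item Rado R.: {\em A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.
\end{enumerate}

\end{document}
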